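\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Claim,sibling=theorem]{claim}

\newcommand{\ord}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\BC}{BC}

\title{A Short Proof of Slow Mixing in\\ Links of Broken Circuit Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A base of a matroid with ordered ground set is an NBC base if it contains no broken circuit. Abdolazimi, Lindberg and Oveis Gharan proved that, once a set of elements is required to lie in the base, the down-up walk on NBC bases can have spectral gap $n^{-\Omega(n)}$, and the NBC bases are hard to count approximately. Their proofs use truncated graphic matroids, and their hardness result rests on the inapproximability of the hard-core model on bounded-degree graphs.

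We give short proofs of both theorems from one graph, the join of a graph with a path. No truncation is needed, and hardness follows directly from the NP-completeness of the independent set problem. The same graph shows that fixing a constant number of elements already suffices for exponentially slow mixing.
\end{abstract}

\section{Introduction}

Let $M$ be a matroid and let $\ord$ be a total ordering of its elements. Deleting the smallest element of a circuit leaves a \emph{broken circuit}, and a set that contains no broken circuit is called \emph{NBC}. Every NBC set is independent. In this paper $M$ will always be the graphic matroid of a connected graph, so its circuits are cycles and its NBC bases are spanning trees.

NBC sets count several classical objects. For a graph, their numbers by size are the absolute values of the coefficients of the chromatic polynomial \cite{Whi32}, and their total number is the number of acyclic orientations \cite{Sta73}. The problem of sampling NBC spanning trees is raised in \cite{BCT10}. Two results suggest that it may be tractable: the numbers of NBC sets of each size form a log-concave sequence \cite{AHK18}, and the down-up walk on \emph{all} bases of a matroid mixes rapidly \cite{ALOV19}. This led to the conjecture, recorded in \cite{ALO23}, that the down-up walk on NBC bases mixes rapidly as well.

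\subsection{Background}

{\bf Broken Circuit Complex.} The NBC sets form a simplicial complex $X=\BC(M,\ord)$ whose facets are the NBC bases \cite{Bry77}. The facets of the \emph{link} $X_\tau$ of a face $\tau$ are the sets $T\setminus\tau$, where $T$ is an NBC base containing $\tau$. We identify such a facet with $T$.

{\bf Down-Up Walk.} A step of the down-up walk on $X_\tau$ drops a uniformly random element $x$ of $T\setminus\tau$, and then moves to a uniformly random NBC base containing $T\setminus\{x\}$. Its transition matrix $P$ is symmetric, and its \emph{spectral gap} is $1-\lambda_2(P)$.

{\bf Local-to-Global Arguments.} The analysis in \cite{ALOV19} bounds the second eigenvalue of a local walk in every link and then applies a local-to-global theorem \cite{KO18,AL20}. An argument of this kind proves rapid mixing in all links at once. Abdolazimi, Lindberg and Oveis Gharan \cite{ALO23} ruled it out for broken circuit complexes by exhibiting a link in which the walk is slow.

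\subsection{Our results}

We give a simpler proof of the main theorem of \cite{ALO23}. There it is stated for truncated graphic matroids with $\mathrm{poly}(n)$ elements and gap $n^{-\Omega(n)}$. A graphic matroid is its own truncation to full rank, so the following form implies it.

\begin{restatable}{theorem}{THMgap}\label{thm:gap}
For every $n\geq 1$ there are a graphic matroid $M_n$ with $O(n^4)$ elements, an ordering $\ord_n$, and a face $\tau$ of $X=\BC(M_n,\ord_n)$ such that the down-up walk on the facets of $X_\tau$ has spectral gap at most $2n^{3-n}=n^{-\Omega(n)}$.
\end{restatable}

The authors of \cite{ALO23} strengthen their theorem to a hardness result, which we also reprove, again without truncation.

\begin{restatable}{theorem}{THMcount}\label{thm:count}
Unless $\mathrm{RP}=\mathrm{NP}$, there is no FPRAS for the number of NBC bases that contain $S$, given a matroid $M$, an ordering $\ord$ and a set $S$ of elements. This holds even for graphic matroids.
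\end{restatable}

The closest earlier work is \cite{ALO23}, and we keep two of its ideas. The first is to put the edges of a graph $G$ early in the ordering, so that attaching two adjacent vertices of $G$ to the fixed set $\tau$ creates a broken circuit. The second is to give each vertex of $K_{n,n}$ many ways to attach, which produces a bottleneck between the two sides. (Such bottlenecks for independent sets go back at least to \cite{DFJ02}.) The differences are as follows.

\begin{itemize}
\item For Theorem~\ref{thm:gap}, the proof in \cite{ALO23} joins each vertex to an apex by its own family of paths, adds an auxiliary smallest element, and truncates the matroid. It must then handle the circuits created by truncation and the facets in which no vertex is attached. We let all vertices share one path and work with ordinary spanning trees. The private paths, the auxiliary element, the truncation and both extra cases disappear.

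\item For Theorem~\ref{thm:count}, the proof in \cite{ALO23} reduces from counting independent sets of size $\lfloor 2|V|/19\rfloor$ in $7$-regular graphs that satisfy a promise. An appendix, adapting \cite{DP21}, derives the hardness of that problem from the hard-core inapproximability theorems of \cite{Sly10,SS14,GSV16}. We instead move half of the path to the front of the ordering. This gives all independent sets of an \emph{arbitrary} graph nearly the same weight, and the classical vertex-duplication argument (see \cite{JVV86,Sin93}) finishes the proof.
\end{itemize}

Because the path is shared, its length need not grow with $G$. This gives a further result at little cost.

\begin{restatable}{theorem}{THMbounded}\label{thm:bounded}
For every $n\geq 1$ there are a graphic matroid $M$ with $O(n)$ elements, an ordering $\ord$, and a face $\tau$ of $X=\BC(M,\ord)$ with $|\tau|=O(1)$, such that the down-up walk on the facets of $X_\tau$ has spectral gap $O(2^{-n})$.
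\end{restatable}

Like \cite{ALO23}, we do not settle the conjecture itself, which is the case $\tau=\emptyset$.

\section{Preliminaries}

Let $T$ be a spanning tree of a graph with ordered edges. If $C$ is a cycle and $C\setminus\{e\}\subseteq T$, then $e\notin T$ and $C\setminus\{e\}$ is the path in $T$ between the ends of $e$. So the definition of NBC reads as follows.

\begin{fact}\label{fact:test}
A spanning tree $T$ is NBC iff, for every edge $e\notin T$, the path in $T$ between the ends of $e$ contains an edge smaller than $e$.
\end{fact}

We also use the standard bottleneck bound.

\begin{fact}\label{fact:cut}
Let $P$ be a symmetric transition matrix on a finite set $\Omega$, and let $\emptyset\neq\cS\subsetneq\Omega$. Let $\partial\cS$ be the set of states in $\cS$ from which the chain can leave $\cS$ in one step. Then
\[
1-\lambda_2(P)\leq |\partial\cS|\left(\frac{1}{|\cS|}+\frac{1}{|\Omega\setminus\cS|}\right).
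\]
\end{fact}
\begin{proof}
The function $f=\mathbf{1}_{\cS}-|\cS|/|\Omega|$ is orthogonal to the constants, so the gap is at most $\langle f,(I-P)f\rangle/\|f\|^2$. The numerator is $\sum_{x\in\cS,\,y\notin\cS}P(x,y)\leq|\partial\cS|$, and the denominator is $|\cS|\,|\Omega\setminus\cS|/|\Omega|$.
\end{proof}

\section{Results}

Let $G=(V,E)$ be a graph and let $\tau$ be a path on new vertices; we also write $\tau$ for its edge set. The \emph{join} $G\vee\tau$ consists of $G$, $\tau$, and an edge from every vertex of $G$ to every vertex of $\tau$. We call these last edges \emph{spokes}. In each proof the matroid is the graphic matroid of $G\vee\tau$, and $\Omega$ is the set of NBC spanning trees that contain $\tau$, that is, the set of facets of $X_\tau$.

Root a tree $T\in\Omega$ at an end of $\tau$. The vertices of $\tau$ reach the root along $\tau$. Hence $T$ is determined by the parent edges of the vertices in $V$, and each spoke in $T$ is the parent edge of its end in $V$.

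\begin{figure}[htb]\centering
\begin{tikzpicture}[v/.style={draw,circle,fill=white,inner sep=2.2pt}]
\foreach \i in {1,...,7} \node[v] (c\i) at (\i,2.6) {};
\foreach \i in {1,2,3} {
  \node[v] (a\i) at (2*\i,1.3) {};
  \node[v] (b\i) at (2*\i,0) {};
}
\foreach \i in {1,2,3} \foreach \j in {1,2,3} \draw[gray,dashed] (a\i)--(b\j);
\draw[very thick] (c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c7);
\draw[very thick] (a1)--(c1) (a2)--(c5) (a3)--(c5);
\draw[very thick] (b1)--(a1) (b2)--(a1) (b3)--(a3);
\node at (0,2.6) {$\tau$};
\node at (0,1.3) {$A$};
\node at (0,0) {$B$};
\end{tikzpicture}
\caption{In bold, a tree from Lemma~\ref{lem:join}(ii). Each vertex of $A$ uses an arbitrary spoke and each vertex of $B$ uses its smallest edge. Unused spokes are not drawn.}
\label{fig:join}
\end{figure}

\begin{lemma}\label{lem:join}
Let $G$ be bipartite with sides $A,B$ of size $n$ and all degrees between $1$ and $d$, and let $\tau$ have $\ell$ vertices. Order the edges by
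\[
E<\tau<\text{spokes},
\]
arbitrarily within each block. For $T\in\Omega$, let $R(T)$ be the set of vertices of $G$ that lie on a spoke of $T$.
\begin{enumerate}[label=(\roman*)]
\item $R(T)$ is an independent set of $G$.
\item At least $\ell^n$ trees $T\in\Omega$ have $R(T)=A$, and at least $\ell^n$ have $R(T)=B$.
\item For each $R\subseteq V$, at most $\ell^{|R|}d^{\,2n-|R|}$ trees $T\in\Omega$ have $R(T)=R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $u,v\in R(T)$ were adjacent, their two spokes and the part of $\tau$ between them would form a broken circuit, since all these edges are larger than $uv$.

(ii) Add to $\tau$ any one spoke at each vertex of $A$, and the smallest edge at each vertex of $B$, which goes to $A$ (see Figure~\ref{fig:join}). This gives $\ell^n$ spanning trees $T$, in which the vertices of $B$ are leaves. We apply Fact~\ref{fact:test} to an edge $e\notin T$. If $e$ has an end $b\in B$, its tree path contains the smallest edge at $b$. Otherwise $e$ is a spoke at a vertex of $A$, and its tree path contains an edge of $\tau$. So $T$ is NBC. The same argument applies with $A$ and $B$ exchanged.

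(iii) A vertex in $R$ has $\ell$ possible parent edges, and a vertex in $V\setminus R$ has at most $d$.
\end{proof}

\THMgap*
\begin{proof}
Apply Lemma~\ref{lem:join} to $G=K_{n,n}$ with $d=n$ and $\ell=n^3$. The join has $O(n^4)$ edges, and $\tau$ is a face by (ii). Let $\cS=\{T\in\Omega: R(T)\cap A\neq\emptyset\}$. By (ii), both $\cS$ and $\Omega\setminus\cS$ contain at least $\ell^n$ trees.

A step of the walk removes at most one vertex from $R(T)$. So if $T\in\partial\cS$, then $R(T)$ contains exactly one vertex of $A$ and, by (i), no vertex of $B$. Now (iii) gives $|\partial\cS|\leq n\cdot\ell n^{2n-1}$, and Fact~\ref{fact:cut} gives
\[
1-\lambda_2(P)\leq\frac{2\ell n^{2n}}{\ell^n}=2n^{3-n}.\qedhere
\]
\end{proof}

We turn to counting. Besides the NP-completeness of deciding whether a graph has an independent set of a given size \cite{Kar72}, we use only the standard fact that $\mathrm{NP}\subseteq\mathrm{BPP}$ implies $\mathrm{RP}=\mathrm{NP}$ \cite{Ko82}.

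\THMcount*
\begin{proof}
Let $G=(V,E)$ be any graph with $N\geq1$ vertices, and let $i(G)$ be its number of independent sets. Put $\ell=2N^2$ and let $\tau$ be a path on $2\ell$ vertices. Color its first $\ell$ vertices blue and the others red. Order the edges of $G\vee\tau$ by
\[
\{\text{edges of $\tau$ with a blue end}\}<E<\{\text{other edges of }\tau\}<\text{spokes},
\]
and take $S=\tau$, so that the number to be approximated is $|\Omega|$.

\begin{claim}\label{clm:sandwich}
$\frac12\, i(G)\leq |\Omega|/\ell^N\leq 2\, i(G)$.
\end{claim}

For $T\in\Omega$, let $I(T)$ be the set of vertices of $G$ whose parent is red. If $u,v\in I(T)$ were adjacent, their spokes and the red part of $\tau$ between them would form a broken circuit. So $I(T)$ is independent, and it suffices to show that each independent set $I$ equals $I(T)$ for between $\ell^N/2$ and $2\ell^N$ trees $T\in\Omega$.

Once $I$ is fixed, so is the color of any spoke a vertex may use. Each vertex therefore has at most $\ell+N$ possible parent edges, and there are at most $(\ell+N)^N=\ell^N(1+\frac1{2N})^N\leq2\ell^N$ trees.

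Conversely, attach the vertices of $G$ by spokes to \emph{distinct} vertices of $\tau$, using red vertices for $I$ and blue vertices for $V\setminus I$. There are at least $(\ell-N)^N=\ell^N(1-\frac1{2N})^N\geq\ell^N/2$ ways to do so, and each gives an NBC tree by Fact~\ref{fact:test}. Indeed, the tree path of an unused spoke contains an edge of $\tau$. An edge of $E$ has an end outside $I$, so its tree path runs along $\tau$ from a blue vertex to a different vertex, and contains an edge of $\tau$ with a blue end. This proves the claim.

Now let $F$ be a graph with $n\geq 1$ vertices and independence number $\alpha$, and put $t=n+5$. Form $G$ by replacing each vertex of $F$ with $t$ copies, two copies being adjacent iff their originals are. A set is independent in $G$ iff its set of originals is independent in $F$, so
\[
2^{t\alpha}\leq i(G)\leq 2^n\cdot 2^{t\alpha}.
\]
With probability at least $3/4$, an FPRAS returns a number $Z$ within a factor $2$ of $|\Omega|$, in time polynomial in $n$. By Claim~\ref{clm:sandwich},
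\[
2^{t\alpha}\leq 4Z/\ell^N\leq 2^{t\alpha+n+4}<2^{t(\alpha+1)},
\]
which determines $\alpha$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$, and so $\mathrm{RP}=\mathrm{NP}$.
\end{proof}

Finally, we repeat the proof of Theorem~\ref{thm:gap} with a sparse graph in place of $K_{n,n}$.

\THMbounded*
\begin{proof}
Let $d=23$ and $k=\lceil n/4\rceil$. Let $G$ be the union of $d$ independent uniformly random perfect matchings between sets $A$ and $B$ of size $n$, with parallel edges merged. A given $k$-subset of $A$ has no edge to a given $k$-subset of $B$ with probability at most $(1-k/n)^{kd}\leq e^{-23n/16}<4^{-n}$. By a union bound we can fix $G$ so that every such pair of subsets is joined by an edge.

Apply Lemma~\ref{lem:join} with the constant $\ell=64d^4$. The join has $O(n)$ edges and $|\tau|=\ell-1$. Let $\cS=\{T\in\Omega:|R(T)\cap A|\geq k\}$. By (ii), both $\cS$ and $\Omega\setminus\cS$ contain at least $\ell^n$ trees. If $T\in\partial\cS$, then $|R(T)\cap A|=k$, so $|R(T)\cap B|<k$ by (i), and thus $|R(T)|\leq 2k-1\leq(n+1)/2$. Summing (iii) over at most $4^n$ sets $R$ gives $|\partial\cS|\leq(2d)^{2n}\ell^{(n+1)/2}$. Since $\sqrt\ell=2(2d)^2$, Fact~\ref{fact:cut} yields
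\[
1-\lambda_2(P)\leq\frac{2(2d)^{2n}\ell^{(n+1)/2}}{\ell^n}=2\sqrt{\ell}\cdot2^{-n}.\qedhere
\]
\end{proof}

\end{document}
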